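\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sound Waves and the Primordial Spectrum in Non-Commutative Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radiation with a two-branch dispersion relation can drive inflation without a scalar field. Existing calculations of its spectrum treat it as a relativistic perfect fluid, whose squared sound speed is then close to $-1$, and impose thermal initial conditions at a prescribed scale. We derive the perturbations from kinetic theory on a preferred time slicing. The squared sound speed is non-negative at every temperature and for every such dispersion relation. Fluctuation and dissipation then fix the spectrum, and we obtain its amplitude, index and running in closed form in terms of the sound diffusivity. The running vanishes for a constant equation of state. The original dispersion relation gives $n_s\lesssim0.94$ unless the diffusivity falls faster than $T^{-2}$. A tuned piecewise linear relation gives $n_s\simeq0.97$, $\alpha_s\simeq-1.3\times10^{-3}$, a small tensor amplitude and a smooth exit to ordinary radiation.
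\end{abstract}

\maketitle

\section{Introduction}

Several approaches to quantum gravity suggest that spacetime coordinates cease to commute at short distances. One possible consequence is a deformed relation between energy and momentum \cite{AM}. Alexander, Brandenberger and Magueijo \cite{ABM} noticed that if this relation has a maximal momentum and a second branch, hot radiation can have negative pressure and inflate the universe. The spectrum seeded by its thermal fluctuations was calculated in Ref.~\cite{KB}. Koh \cite{Koh} extended the calculation to the running and found, for a constant equation of state $w$,
\begin{equation}
n_s-1\simeq-\frac{3(1+w)(18w+11)}{2(2+3w)},\qquad \alpha_s\simeq-36(1+w)^2 .
\label{old}
\end{equation}
Machado and Opher later enlarged the class of dispersion relations \cite{MO1}, still describing the gas as a perfect fluid. They also showed that its Fock space is hard to reconcile with a deformed relativity principle \cite{MO2}.

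The existing spectra have two difficulties. The first is that the sound speed is taken from $\delta P/\delta\rho$, which is close to $-1$ during inflation. The modes that are assumed to oscillate therefore grow exponentially. The second is that the answer depends on the scale at which the thermal state is imposed \cite{KB}. General treatments of thermal seeds \cite{thermal} also use such a matching scale.

In this paper we resolve both difficulties and leave the background model unchanged. We take the dispersion relation to hold on a preferred slicing, with ordinary conservation of energy and momentum. Kinetic theory shows that in the inflating gas the energy flux points opposite to the momentum density. This sign cancels that of $\delta P/\delta\rho$ and makes the sound speed real. Each sound wave stays in equilibrium until its damping rate falls below the expansion rate, so no initial condition has to be chosen. The main results are the mode equation (\ref{mode}), the spectrum (\ref{spectrum}), and the index and running (\ref{index}), which replace Eq.~(\ref{old}).

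We use three ideas from other contexts. The distinction between energy flux and momentum density is basic to fluids without boost symmetry \cite{deBoer}. Fixing the slicing before adding matter gives a consistent coupling to gravity \cite{ALM}. The competition between sound damping and expansion is the basis of the kinetic theory of hydrodynamic fluctuations in heavy ion collisions \cite{hydrokin}.

Section \ref{review} collects the properties of the gas. Section \ref{pert} derives the mode equation and the power spectrum. Section \ref{obs} compares the predictions with data, and the last section discusses the assumptions.

\section{Review of Non-Commutative Radiation}\label{review}

We set $\hbar=c=k_B=1$ and $M=(8\pi G)^{-1/2}$, and write the dispersion relation as $p(E)=E/f(E)$. The original model has
\begin{equation}
f(E)=1+(\lambda E)^\alpha,\qquad \alpha>1 .
\label{abm}
\end{equation}
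We allow any continuous, piecewise smooth $p(E)$ that starts as $p\simeq E$, rises strictly to a maximum $p_*$ at $E_*$, and then falls strictly to zero, either at a finite energy or as a power of $E$.

Let $p'=dp/dE$, $\sigma={\rm sgn}\,p'$ and $n=1/(e^{E/T}-1)$. The energy density and pressure of Ref.~\cite{ABM} are
\begin{equation}
\rho=\frac1{\pi^2}\int dE\,p^2|p'|\,E\,n,\qquad
P=\frac1{3\pi^2}\int dE\,\sigma p^3 n ,
\label{rhoP}
\end{equation}
and their sum is
\begin{equation}
W\equiv\rho+P=\frac1{3\pi^2}\int dE\,\sigma\,(Ep^3)'\,n .
\label{W}
\end{equation}
A subscript $T$ will denote a temperature derivative. Using $Tn_T=-En'$ and integrating by parts on each branch, we find
\begin{equation}
TP_T=W-\frac{2}{3\pi^2}E_*p_*^3\,n(E_*) .
\label{GD}
\end{equation}
The usual identity $TP_T=W$ thus fails by a boundary term at the maximal momentum. During inflation the two sides have opposite signs.

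Since $n\le T/E$, the high temperature limit can be taken under the integrals:
\begin{equation}
\frac{\rho}{T}\to\frac{2p_*^3}{3\pi^2},\qquad
w=\frac P\rho\to w_\infty=\frac1{2p_*^3}\int\frac{dE}{E}\,\sigma p^3 .
\end{equation}
For Eq.~(\ref{abm}), the substitution $x=1-1/f$ gives incomplete beta functions,
\begin{equation}
w_\infty=\frac{\alpha^2}{2(\alpha-1)^{3-3/\alpha}}
\left[{\rm B}_{1/\alpha}\!\left(\tfrac3\alpha,3-\tfrac3\alpha\right)
-{\rm B}_{1-1/\alpha}\!\left(3-\tfrac3\alpha,\tfrac3\alpha\right)\right].
\end{equation}
This is the curve computed numerically in Ref.~\cite{ABM}. It crosses $-1$ at $\alpha_1\simeq1.12$. At $\alpha=4/3$, where the approximation $w\simeq1/[3(1-\alpha)]$ used in Refs.~\cite{KB,Koh} gives $-1$, its value is $-0.25$.

The background obeys
\begin{equation}
3M^2H^2=\rho,\qquad \dot\rho=-3HW ,
\label{bg}
\end{equation}
and we consider cooling solutions, $W>0$. Define
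\begin{equation}
\epsilon=-\frac{\dot H}{H^2}=\frac{3W}{2\rho},\qquad
\epsilon_2=\frac{d\ln\epsilon}{d\ln a}=2\epsilon-\frac{3W_T}{\rho_T},\qquad
\theta=\frac{\rho}{T\rho_T}.
\label{sr}
\end{equation}
It follows that
\begin{equation}
c_a^2\equiv\frac{P_T}{\rho_T}=-1+\frac23\epsilon-\frac13\epsilon_2 .
\label{ca}
\end{equation}
For a relativistic perfect fluid, $c_a^2$ is the squared sound speed. In slow roll, a mode started at $k/a=T\gg H$ would then grow by a factor of roughly $e^{T/H}$ before leaving the Hubble radius. By Eq.~(\ref{ca}), no choice of $f$ avoids this.

\section{Density Perturbations from Kinetic Theory}\label{pert}

Let the dispersion relation hold on the surfaces of constant $t$ in the metric
\begin{equation}
ds^2=-N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt).
\end{equation}
On each branch the quanta move with Hamiltonian $NE(p)-N^ip_i$, where $p^2=h^{ij}p_ip_j$. Their occupation number $F$ obeys a Boltzmann equation whose collisions conserve energy and momentum and can change particle number. The energy density, momentum density, energy flux and stress are
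\begin{equation}
(\rho,\,g_i,\,J^i,\,S^i{}_j)=2\sum_{\rm branches}\int\frac{d^3p}{(2\pi)^3\sqrt h}\,F
\left(E,\ p_i,\ E\frac{\partial E}{\partial p_i},\ p_j\frac{\partial E}{\partial p_i}\right).
\label{moments}
\end{equation}

Near an expanding background, redshift carries modes into the region $p<p_*$ through its boundary. They must enter empty, since otherwise the second of Eqs.~(\ref{bg}) would contain a source. Hence $F=0$ at $p=p_*$, and moments of the Boltzmann equation have no boundary terms. Along a trajectory,
\[
\frac{dE}{dt}=-\left(NK_{ij}p^j+E\,\partial_iN\right)\frac{\partial E}{\partial p_i},
\]
where $K_{ij}$ is the extrinsic curvature. With $\partial_\perp=\partial_t-{\cal L}_{\vec N}$, the moments with respect to $E$ and $p_i$ are therefore
\begin{align}
\partial_\perp\rho+N(K\rho+K_{ij}S^{ij}+\nabla_iJ^i)+2J^i\partial_iN&=0,\nonumber\\
\partial_\perp g_i+NKg_i+\nabla_j(NS^j{}_i)+\rho\,\partial_iN&=0 .
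\label{balance}
\end{align}

As in Ref.~\cite{ABM}, collisions are assumed to be fast. Then $F=n(E-{\bf V}\cdot{\bf p})$ with a local temperature and velocity, except in a thin layer next to $p_*$. This layer shrinks with the collision time and belongs to the dissipative corrections. To first order in ${\bf V}$, the change in $F$ is $n(1+n){\bf V}\cdot{\bf p}/T$. The group velocity is $1/p'$, so Eq.~(\ref{moments}) gives $S^i{}_j=P\delta^i_j$ and
\begin{align}
{\bf g}&=\chi{\bf V},\qquad \chi=\frac1{3\pi^2T}\int dE\,p^4|p'|\,n(1+n)>0,\label{chi}\\
{\bf J}&=\frac{{\bf V}}{3\pi^2T}\int dE\,\sigma p^3E\,n(1+n)=TP_T{\bf V}.
\end{align}
Thus ${\bf J}=\kappa{\bf g}$ with
\begin{equation}
\kappa=\frac{TP_T}{\chi}.
\end{equation}
For ordinary radiation $\kappa=1$, whereas in slow-roll inflation $\kappa<0$.

For scalar perturbations we put $N=1+\phi$, $N_i=\partial_iB$, $h_{ij}=a^2(1+2\psi)\delta_{ij}$ and $g_i=\partial_ig$. In terms of the physical wavenumber $q=k/a$, Eqs.~(\ref{balance}) become
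\begin{align}
\delta\dot\rho+3H(1+c_a^2)\delta\rho+W(3\dot\psi+q^2B)-\kappa q^2g&=0,\label{en}\\
\dot g+3Hg+c_a^2\delta\rho+W\phi&=0.\label{mom}
\end{align}
At short wavelengths these describe waves of frequency $\omega=c_sq$, where
\begin{equation}
c_s^2=\kappa c_a^2=\frac{TP_T^2}{\chi\rho_T}\ \ge\ 0 .
\label{cs}
\end{equation}
The inequality holds at all temperatures and for all dispersion relations in our class, because $\chi$ and $\rho_T$ are positive.

The general theory of Ref.~\cite{deBoer} has ${\bf J}=W{\bf V}$, which would give a negative $c_s^2$ here. It assumes the identity that fails in Eq.~(\ref{GD}). The sign in Eq.~(\ref{cs}) can be checked independently. In a static box the positive quantity $\sum\int d^3x\,d^3p\,\delta F^2/[n(1+n)]$ is conserved by free streaming and reduced by collisions. No disturbance can grow, whatever the sign of $P$.

We next couple the gas to gravity. Einstein's equations need a symmetric stress tensor, ${\bf J}={\bf g}$. For $\kappa\ne1$ this forces ${\bf V}=0$, so the preferred frame is dragged along with the gas and we return to the unstable perfect fluid. We therefore let the geometry determine the slicing, following the method of Ref.~\cite{ALM}:
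\begin{equation}
S_{\rm grav}=\frac{M^2}2\int dt\,d^3x\sqrt h\,\Big[N(K_{ij}K^{ij}-K^2+R)-\Lambda^i\nabla_iR\Big].
\label{action}
\end{equation}
Here $R$ is the curvature of $h_{ij}$, and the multiplier $\Lambda^i$ imposes $\psi=0$. For scalar perturbations the preferred slices are then Euclidean, as the mode counting in Eq.~(\ref{rhoP}) presumes. A second choice of slicing is examined at the end of this section.

The added term contains neither lapse nor shift. The momentum and Hamiltonian constraints are those of general relativity,
\begin{equation}
\phi=-\frac{g}{2M^2H},\qquad q^2B=\frac{\delta\rho-3Hg}{2M^2H}.
\label{constr}
\end{equation}
With $W=2M^2\epsilon H^2$, Eqs.~(\ref{en}) and (\ref{mom}) now close:
\begin{align}
\delta\dot\rho&=-3H(1+c_a^2)\delta\rho-\epsilon H(\delta\rho-3Hg)+\kappa q^2g,\nonumber\\
\dot g&=-(3-\epsilon)Hg-c_a^2\delta\rho .
\label{closed}
\end{align}
Introduce ${\cal R}=Hg/W$ and $\Pi=a^3(\delta\rho-3Hg)/H$. Using $\dot W=-3H(1+c_a^2)W$, we obtain
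\begin{equation}
\dot{\cal R}=-\frac{H^2c_a^2}{a^3W}\,\Pi,\qquad
\dot\Pi=\frac{a^3W}{H^2}\,\kappa q^2\,{\cal R}.
\label{system}
\end{equation}
No slow-roll approximation has been made. The system is regular also at the exit from inflation, where $P_T$ changes sign. Wherever $P_T\neq0$, the variable $v_k=z{\cal R}_k$ satisfies, in conformal time $\eta$,
\begin{equation}
\frac{d^2v_k}{d\eta^2}+\left(c_s^2k^2-\frac1z\frac{d^2z}{d\eta^2}\right)v_k=0,\qquad
z^2=\frac{a^2W}{|c_a^2|H^2}.
\label{mode}
\end{equation}
This has the standard form \cite{MFB}, with $c_a$ in $z$ and the real speed (\ref{cs}) in the gradient term.

The remaining gravitational equations can all be satisfied. At linear order the multiplier replaces $\phi$ by $\phi+\nabla_i\Lambda^i$ in the traceless spatial equation, which reads $\dot B+HB+\phi+\nabla_i\Lambda^i=0$. Equations (\ref{constr}) and (\ref{system}) give $\dot B+HB=\kappa g/(2M^2H)$, so this equation only determines
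\begin{equation}
\nabla_i\Lambda^i=\frac{(1-\kappa)\,g}{2M^2H}.
\end{equation}
The trace equation then follows from spatial diffeomorphism invariance. At low temperature $\kappa\to1$, the multiplier drops out, and we recover general relativity in the flat gauge.

Outside the sound horizon, Eqs.~(\ref{system}) give a constant ${\cal R}$ and a decaying solution with $\dot{\cal R}\propto c_a^2/(a^3\epsilon)$. The uniform density curvature perturbation $\zeta=\delta\rho/3W={\cal R}+H\Pi/(3a^3W)$ tends to the same constant, which is carried into the radiation era.

To find this constant we include dissipation and noise \cite{LL,deBoer}. Let $D_1$ be the thermal diffusivity, and let $D_2=(\frac43\eta_s+\eta_b)/\chi$, where $\eta_s$ and $\eta_b$ are the shear and bulk viscosities. Only the sound diffusivity $D=D_1+D_2$ will enter the scalar spectrum. We treat it as a given positive function of $T$ and define
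\begin{equation}
{\rm Kn}=\frac{DH}{c_s^2},\qquad s=-\frac{d\ln D}{d\ln T}.
\end{equation}
Fast collisions mean that the Knudsen number ${\rm Kn}$ is small. We also require $3H\eta_b\ll W$, as Eqs.~(\ref{bg}) already do.

The right sides of Eqs.~(\ref{closed}) acquire the terms $-D_1q^2\delta\rho+\xi_1$ and $-D_2q^2g+\xi_2$. The other dissipative terms, including those containing the metric perturbations (\ref{constr}), are smaller by $H/\omega$. The equilibrium variances are $\langle|\delta\rho_k|^2\rangle=T^2\rho_T/a^3$ and $q^2\langle|g_k|^2\rangle=\chi T/a^3$, where we omit $(2\pi)^3\delta^3({\bf k}-{\bf k}')$. The fluctuation-dissipation theorem then gives independent noises with
\begin{equation}
\langle\xi_1\xi_1^*\rangle=\frac{2D_1q^2T^2\rho_T}{a^3}\,\delta(t-t'),\qquad
\langle\xi_2\xi_2^*\rangle=\frac{2D_2\chi T}{a^3}\,\delta(t-t').
\end{equation}
For $P_T<0$ and $\omega\gg H$, Eqs.~(\ref{system}) become
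\begin{align}
\dot{\cal R}&=A_1\Pi-D_2q^2{\cal R}+\frac HW\xi_2, & A_1&=\frac{H^2|c_a^2|}{a^3W},\nonumber\\
\dot\Pi&=-A_2{\cal R}-D_1q^2\Pi+\frac{a^3}H\xi_1, & A_2&=\frac{a^3W|\kappa|q^2}{H^2},
\end{align}
with $A_1A_2=\omega^2$.

The adiabatic invariant of the undamped oscillator is
\begin{equation}
{\cal I}=\frac{\langle A_1|\Pi|^2+A_2|{\cal R}|^2\rangle}{2\omega}.
\end{equation}
Its two terms have equal averages over a period, so friction contributes $-Dq^2{\cal I}$ to $\dot{\cal I}$. The noise contributes
\[
\frac1{2\omega}\left[A_1\frac{a^6}{H^2}\frac{2D_1q^2T^2\rho_T}{a^3}
+A_2\frac{H^2}{W^2}\frac{2D_2\chi T}{a^3}\right]
=Dq^2\,\frac{T|P_T|}{W}\,\frac T\omega .
\]
Hence
\begin{equation}
\dot{\cal I}=-Dq^2({\cal I}-{\cal I}_{\rm eq}),\qquad
{\cal I}_{\rm eq}=\frac{T|P_T|}{W}\,\frac T\omega .
\label{relax}
\end{equation}
In an ordinary fluid the first factor of ${\cal I}_{\rm eq}$ is one, and this is the phonon relaxation equation of Ref.~\cite{hydrokin}. Here that factor is of order $1/\epsilon$.

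Let $u(t)=\int_t Dq^2dt'$ be the damping that a mode has yet to undergo during inflation. The solution of Eq.~(\ref{relax}) tends to
\begin{equation}
{\cal I}_\infty=\int_0^\infty du\,e^{-u}\,{\cal I}_{\rm eq}(u).
\label{Iinf}
\end{equation}
A mode becomes a weakly damped sound wave at $q\sim c_s/D$, where $u\sim1/{\rm Kn}$. Its earlier state is thus forgotten up to exponentially small terms. The integral is dominated by $u\sim1$, where both $H/\omega$ and $Dq^2/\omega$ are of order ${\rm Kn}^{1/2}$. This justifies the averaging. Sound horizon crossing occurs at $u\sim{\rm Kn}$. Since ${\cal I}_{\rm eq}\propto u^{-1/2}$ in slow roll, noise acting there changes the result by a relative amount $O({\rm Kn}^{1/2})$. Later noise is suppressed by $q^3$.

After freeze-out the wave has a random phase and obeys Eq.~(\ref{mode}). Therefore $\langle|{\cal R}_k|^2\rangle=2{\cal I}_\infty|v_k^{(0)}|^2/z^2$, where $v_k^{(0)}$ is the positive frequency solution with $|v_k^{(0)}|^2=1/(2c_sk)$ at early times. For constant $\epsilon$, $c_a$ and $c_s$,
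\begin{equation}
v_k^{(0)}=\frac{\sqrt{-\pi\eta}}2H^{(1)}_\nu(-c_sk\eta),\qquad \nu=\frac32+\frac{\epsilon}{1-\epsilon}.
\end{equation}
The small argument limit of the Hankel function gives
\begin{equation}
{\cal P}_\zeta=\frac{k^3}{2\pi^2}\langle|{\cal R}_k|^2\rangle
=C_\nu\left[\frac{|c_a^2|H^2}{4\pi^2M^2\epsilon c_s^3}\right]_h{\cal I}_\infty,\qquad
C_\nu=\frac{[2(1-\epsilon)]^{2\nu-1}\Gamma(\nu)^2}{\pi},
\label{general}
\end{equation}
where $h$ denotes the time at which $c_sk=aH$.

Consider first the high temperature limit with constant $s$. There $w$ and $c_s$ are constant and $T\propto H^2\propto a^{-2\epsilon}$. We have $u=Dq^2/(mH)\propto k^2a^{-m}$ and ${\cal I}_{\rm eq}\propto a^{1-2\epsilon}/k\propto k^{2\mu-1}u^{-\mu}$, with
\begin{equation}
m=2-(2s+1)\epsilon,\qquad \mu=\frac{1-2\epsilon}{m}.
\end{equation}
We assume $m>0$ and $\mu<1$, which hold for small $\epsilon$. Equation (\ref{Iinf}) is then a gamma function, and
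\begin{equation}
{\cal P}_\zeta=C_\nu\,\Gamma(1-\mu)\,\frac{3w^2}{8\pi^2\epsilon^2c_s^3}\,\frac{H_h^2}{M^2}\,\frac{T_f}{\omega_f},
\label{powerlaw}
\end{equation}
where $f$ denotes the freeze-out time, $u=1$. This holds to all orders in $1+w$ as ${\rm Kn}\to0$.

On a general slowly varying background we can set $C_\nu=1$, $c_a^2=-1$, $m=2$ and $\mu=1/2$ at leading order. Then $\omega_f=H\sqrt{2/{\rm Kn}}$ and $T|P_T|/W=3/(2\theta\epsilon)$, so that
\begin{equation}
{\cal P}_\zeta(k)=\frac3{8\pi^2}\left[\frac{H^2}{M^2\epsilon c_s^3}\right]_h
\left[\frac{T}{\theta\epsilon H}\sqrt{\frac{\pi\,{\rm Kn}}2}\,\right]_f .
\label{spectrum}
\end{equation}
The relative corrections are of first order in slow roll and in ${\rm Kn}^{1/2}$. The factor $\epsilon^{-2}$ was anticipated by the estimate in Ref.~\cite{ABM}, while Ref.~\cite{Koh} has $\epsilon^{-1}$.

Finally we test the dependence on the slicing by using constant mean curvature instead. This is imposed by a multiplier in the Hamiltonian that makes the trace of the gravitational momentum, divided by $\sqrt h$, uniform. It adds a pure trace to $\dot h_{ij}$ and leaves the constraints and the lapse equation unchanged. With $Q^2=3\epsilon H^2$, these read
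\[
\delta\rho=2M^2q^2\psi,\qquad g=-\tfrac23M^2q^2B,\qquad 2M^2(q^2+Q^2)\phi=-(1+3c_a^2)\delta\rho .
\]
For $\zeta=\psi+\delta\rho/3W$, Eqs.~(\ref{en}) and (\ref{mom}) give
\begin{equation}
\dot\zeta=\frac{\kappa q^2+Q^2}{3W}\,g,\qquad
\dot g+3Hg=-W\,\frac{q^2(3c_a^2q^2-Q^2)}{(q^2+Q^2)^2}\,\zeta .
\end{equation}
For $q\gg Q$ this agrees with Eqs.~(\ref{closed}) at leading order in $\epsilon$, and the sound speed is again (\ref{cs}). If $3\epsilon c_s^2\ll1$, then $\zeta$ becomes constant while $q\gg Q$. In that limit the two slicings give the same spectrum (\ref{spectrum}).

\section{Comparison with Observations}\label{obs}

At $k=0.05\,{\rm Mpc}^{-1}$, Planck \cite{Planck} finds ${\cal P}_\zeta\simeq2.1\times10^{-9}$ and
\begin{equation}
n_s=0.9649\pm0.0042,\qquad \alpha_s=-0.0045\pm0.0067 .
\end{equation}
Adding ACT and baryon acoustic oscillation data \cite{ACT} gives $n_s=0.9743\pm0.0034$ and $\alpha_s=0.0062\pm0.0052$. The tensor-to-scalar ratio satisfies $r<0.036$ \cite{BK}.

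For constant $w$ we have $H_h^2\propto k^{-2\epsilon/(1-\epsilon)}$ and ${\cal I}_\infty\propto k^{2\mu-1}$. Equation (\ref{powerlaw}) is a pure power law, with
\begin{equation}
n_s-1=-\frac{2\epsilon}{1-\epsilon}-\frac{(3-2s)\epsilon}{2-(2s+1)\epsilon},\qquad \alpha_s=0,
\qquad \epsilon=\frac32(1+w).
\end{equation}
The running in Eq.~(\ref{old}) comes from a sign. With $\eta_H=\ddot H/H\dot H$ one has $d\epsilon/d\ln a=2\epsilon^2+\epsilon\eta_H$, which vanishes for constant $w$. Reference \cite{Koh} uses the opposite sign in the second term.

In general the variation of $w$ must be kept. In slow roll $c_s^2\simeq T\rho_T/\chi$, and the difference between the times $f$ and $h$ affects the index only at second order. Equation (\ref{spectrum}) then scales as $\epsilon^{-2}\chi^2\rho_T^{-1}(D/H)^{1/2}$, which gives
\begin{equation}
n_s-1=-b\epsilon-2\epsilon_2,\qquad
\alpha_s=-\frac{d(b\epsilon+2\epsilon_2)}{d\ln a},\qquad
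b=\frac{d\ln\big(\chi^2\rho_T^{-1}\sqrt{D/H}\big)}{d\ln H}.
\label{index}
\end{equation}
At high temperature $b\to\frac72-s$.

We first apply this to the original relation (\ref{abm}) in its nearly exponential regime, $\alpha\simeq\alpha_1$. Set $\lambda=1$ and $\gamma=3(\alpha-1)\simeq0.35$. At large energy $\sigma(Ep^3)'\simeq-(1-\gamma)E^{-\gamma}$. Subtracting $T/E$ from $n$ in Eq.~(\ref{W}) and rescaling $E=Tx$, we find
\begin{equation}
3\pi^2W=2p_*^3(1+w_\infty)T+(1-\gamma)T^{1-\gamma}\int_0^\infty\frac{dx}{x^\gamma}\left(\frac1x-\frac1{e^x-1}\right)+O(1).
\end{equation}
The integral is finite and positive. To leading order, $\epsilon=\epsilon_\infty+y$ with $\epsilon_\infty=\frac32(1+w_\infty)$ and a positive $y\propto T^{-\gamma}$. Since $d\ln T/d\ln a\simeq-2\epsilon$, we have $dy/d\ln a=2\gamma y(\epsilon_\infty+y)$.

Let ${\cal N}\gg1$ be the number of e-folds before the end of inflation, and let $X=2\gamma\epsilon_\infty{\cal N}$. The solution that grows large at the end is $y=\epsilon_\infty/(e^X-1)$, for either sign of $\epsilon_\infty$. Thus
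\begin{equation}
\epsilon=\frac1{2\gamma{\cal N}}\,\frac{X}{1-e^{-X}},\qquad
\epsilon_2=\frac1{\cal N}\,\frac X{e^X-1}.
\end{equation}
If $s\le2$, then $b\ge3/2>4\gamma$, and at leading order in $1/{\cal N}$,
\begin{equation}
1-n_s\ \ge\ \frac2{\cal N}\,X\coth\frac X2\ \ge\ \frac4{\cal N}.
\label{bound}
\end{equation}
For ${\cal N}\le65$ this gives $n_s\lesssim0.94$, about six standard deviations below the Planck value, however $\alpha$ is tuned near $\alpha_1$. The range $s\le2$ includes diffusivities inversely proportional to three-wave or four-wave collision rates, which grow as $T$ and $T^2$ at large occupation number.

A different upper branch does agree with the data. Again with $\lambda=1$, take
\begin{equation}
p=E\quad(0\le E\le1),\qquad p=\frac{L-E}{L-1}\quad(1\le E\le L).
\label{tent}
\end{equation}
For $T>L/2\pi$ the expansion $n=T/E-1/2+E/12T-E^3/720T^3+\cdots$ can be integrated term by term. The moments needed in Eq.~(\ref{W}) are elementary:
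\begin{equation}
\int dE\,\sigma(Ep^3)'E^l=\frac{l+8}{l+4}+l\int_1^LdE\,p^3E^l .
\end{equation}
The $l=0$ moment is positive, so $\epsilon$ initially decreases as the gas cools, provided $w_\infty$ is close to $-1$. It then passes through a minimum, whose height is set by $L$. For $L=52.1$,
\begin{align}
3\pi^2W&=0.026153\,T-1+\frac{12.095}{T}-\frac{232.4}{T^3}+\frac{6.95\times10^3}{T^5}-\frac{2.5\times10^5}{T^7}+\cdots,\nonumber\\
3\pi^2\rho&=2T-7.263+\frac{24.02}T-\frac{310}{T^3}+\frac{8.3\times10^3}{T^5}-\cdots,\label{series}\\
3\pi^2\chi&=0.349\,T+O(1/T).\nonumber
\end{align}

At lower temperatures the integrals for $\rho$ and $W$ are finite sums of polylogarithms, because their integrands are polynomials times $n$. Inflation ends at $T\simeq1.1$, and $w\to1/3$ as the upper branch empties. The quantity $d{\cal N}/d\ln T=T\rho_T/3W$ takes the values
\[
\begin{array}{c|ccccccccccc}
T&1.06&1.5&2.12&3&4.24&6&8.49&12&17&18.4&20\\ \hline
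d{\cal N}/d\ln T\ &\ 0.72\ &\ 0.88\ &\ 1.20\ &\ 1.80\ &\ 3.07\ &\ 5.96\ &\ 13.5\ &\ 35.6\ &\ 96\ &\ 114\ &\ 129
\end{array}
\]
Simpson's rule in $\ln T$ gives ${\cal N}\simeq54$ at $T=20$. We take this as the pivot, as is appropriate for the energy scale found below.

At this temperature Eqs.~(\ref{sr}) and (\ref{series}) give
\begin{gather}
\epsilon=4.46\times10^{-3},\qquad \epsilon_2=9.2\times10^{-3},\qquad
\frac{d\epsilon_2}{d\ln a}=6.3\times10^{-4},\nonumber\\
\theta=0.87,\qquad c_s^2=5.6,\qquad b=2.9-0.87s .
\end{gather}
For constant $s$, Eq.~(\ref{index}) yields
\begin{equation}
n_s\simeq0.969+0.004\,s,\qquad \alpha_s\simeq-1.3\times10^{-3}.
\label{pred}
\end{equation}
For $0\le s\le1$ the index lies between the two measurements quoted above, and the running is consistent with both. Since $3\epsilon c_s^2\simeq0.07$, this example is close to the limit in which the two slicings agree.

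The amplitude (\ref{spectrum}) is ${\cal P}_\zeta\simeq2.6\times10^3\,{\rm Kn}^{1/2}(\lambda M)^{-3}$. For ${\rm Kn}=10^{-3}$ it matches the data when $\lambda^{-1}\simeq3\times10^{-4}M$. The dissipation length is then $D/c_s\simeq13\lambda$ and the sound horizon is $c_s/H\simeq1.3\times10^4\lambda$, so the scales are ordered as the derivation requires. Freeze-out precedes horizon crossing by $\frac12\ln(2/{\rm Kn})\simeq3.8$ e-folds. Including this second order effect raises $n_s$ by about $0.002$.

Tensor modes are not affected by the multiplier in Eq.~(\ref{action}), but they are sourced by viscous noise \cite{tensor}. A canonically normalized graviton has friction $\Gamma_g=2\eta_s/M^2\ll H$ and noise strength $2\Gamma_gT/a^3$. Its late time response to an impulse at $x=q/H$ is $(\sin x-x\cos x)/(Hx^3)$. Its thermal power is therefore
\[
\frac{\Gamma_gT}{\pi^2}\int_0^\infty dx\,\frac{(\sin x-x\cos x)^2}{x^4}=\frac{\Gamma_gT}{6\pi}.
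\]
Adding the vacuum power $H^2/4\pi^2$ and multiplying by $8/M^2$ gives
\begin{equation}
{\cal P}_t=\frac{2H^2}{\pi^2M^2}+\frac{8\eta_sT}{3\pi M^4}.
\end{equation}
Since $\eta_s\le\frac34\chi D$, division by Eq.~(\ref{spectrum}) leads to
\begin{equation}
r\ \le\ \frac{2H^2}{\pi^2M^2{\cal P}_\zeta}+16\sqrt{2\pi\,{\rm Kn}}\;\epsilon^2c_s^3 .
\end{equation}
In the example $r<4\times10^{-4}$.

\section{Conclusion and Discussions}

We have derived the linear perturbations of non-commutative inflation from the kinetic theory of the gas. Because of the boundary term at the maximal momentum, the energy flux is proportional to $TP_T$, which is negative during inflation although $\rho+P$ is positive. On a slicing fixed by the geometry, this removes the gradient instability for every two-branch dispersion relation in our class. Dissipation then determines when each mode leaves equilibrium, and the spectrum is given by Eq.~(\ref{spectrum}).

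The predictions differ from the earlier ones. There is no running at constant $w$, and the approach to the end of inflation makes a large contribution to the tilt. The original dispersion relation is too red when $s\le2$. The relation (\ref{tent}) reproduces the measured amplitude and index and satisfies the limits on the running and on tensor modes.

These conclusions rest on several assumptions. The dispersion relation does not by itself specify a slicing, so Eq.~(\ref{action}) is an additional hypothesis, which we have studied only at linear order about an expanding background. Stability holds for both slicings considered, whereas the bound (\ref{bound}) was derived for the flat one. The sound speed exceeds the low energy speed of light, as does the group velocity on the upper branch of Eq.~(\ref{tent}). All signals nevertheless move forward in the preferred time.

The diffusivity is an input, because the model does not specify the interactions. As in the earlier work, we have neglected their effect on the equation of state. The example requires $L$ to be tuned to about one part in a thousand, and at ${\rm Kn}=10^{-3}$ the condition $3H\eta_b\ll W$ requires bulk viscosity to supply only a small part of $D$. Corrections to the pressure would change the required value of $L$. We have not calculated the non-Gaussianity, which needs the second order expansion of Eqs.~(\ref{balance}) and would provide a further test of the model.

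\end{document}
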